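\documentclass[10pt]{article}
\usepackage{times}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{prop}[satz]{Proposition}
\newtheorem{lem}[satz]{Lemma}
\newtheorem{cor}[satz]{Corollary}
\newtheorem{fact}[satz]{Fact}

\theoremstyle{definition}
\newtheorem{DEF}[satz]{Definition}
\newtheorem{bsp}[satz]{Example}

\newcommand{\nt}[1]{\mathsf{#1}}
\newcommand{\ins}[1]{\mathtt{#1}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\code}{\mathrm{code}}
\newcommand{\tB}{\mathbf{B}}
\newcommand{\tP}{\mathbf{P}}
\newcommand{\tC}{\mathbf{C}}
\newcommand{\tI}{\mathbf{I}}
\newcommand{\tD}{\Diamond}
\newcommand{\ee}{\mathtt{e}}
\newcommand{\la}{\mathtt{a}}
\newcommand{\lb}{\mathtt{b}}
\newcommand{\ok}[1]{\,{\Downarrow_{#1}}}
\newcommand{\br}{\mathrel{\triangleright}}

\begin{document}

\title{A token analysis of safety for one-letter languages,
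       infinite words and linear orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of numbers is elementary if and only if it can be read off, at
fixed exponentially spaced positions, from the word lengths of a
higher-order grammar.  We prove this by counting tokens, and deduce
that safety is a proper restriction for languages over one letter, for
infinite words, for linear orders and for $\lambda$-definable string
functions.
\end{abstract}

\section{Introduction}

Much of the theory of higher-order grammars and recursion schemes was
developed under a side condition now called
\emph{safety}~\cite{Damm82,KNU02}: an argument may not mention a
parameter whose order is lower than its own.  Consider the following
two rules, in which $d$ ranges over strings, represented by terms of
order~$1$.
\[
\nt{Add}\,d\,p\,f \to f\,d
\qquad\qquad
\nt{Add}\,d\,p\,f \to p\,f
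\]
The term $\nt{Add}\,d_1(\ldots(\nt{Add}\,d_N\,\nt{Empty}))$ holds $N$
strings and will pass any one of them to~$f$.  It has order~$3$, so a
grammar that assembles it from parameters is unsafe.  The \emph{safety
problem} asks whether such terms are ever needed.  It has to be
answered separately for each kind of output.

For infinite trees Parys~\cite{Parys20} proved that they are needed.
For languages of finite words they are not needed at
order~$2$~\cite{AMO05}.  Safe languages of all orders are
context-sensitive~\cite{InabaManeth08}, and so are unsafe languages of
order~$3$~\cite{KIT14,AsadaKobayashi16}.  A recent
preprint~\cite{Unsafe26} shows that unsafe word languages in general
are not.

To our knowledge the problem has remained open for the plainest
outputs.  One is a language over a single letter, which is just a set
of numbers.  Another is a single infinite word, whose generation
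involves neither branching nor choice.  We settle these cases and two
related ones.
\begin{itemize}
\item A set $A$ of positive integers is elementary if and only if some
grammar over one letter generates a word of length $4^N+2^N-1$ exactly
for the $N\in A$ (Corollary~\ref{cor-elementary}).
\item Some one-letter language of order~$9$ is not context-sensitive.
Thus unsafe grammars have Parikh images that no safe grammar of any
order has (Corollary~\ref{cor-unary}).
\item Some infinite word over two letters is generated by a scheme of
order~$12$, but by no safe scheme of any order.  No safe scheme even
generates a word with the same finite factors
(Theorem~\ref{thm-word}).
\item Some scattered linear order is the frontier of the tree of a
scheme, but lies outside the Caucal hierarchy (Theorem~\ref{thm-order}).
\item Some string function definable in the simply typed
$\lambda$-calculus is not a composition of macro tree transducers
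(Theorem~\ref{thm-function}).
\end{itemize}
We do not determine the least orders at which these separations occur.

The method comes from the analysis by Aehlig and
Schwichtenberg~\cite{AehligSchwichtenberg02} of Hofmann's calculus for
non-size-increasing computation~\cite{Hofmann99}.  They measure a term
by the \emph{tokens} it contains.  No closed term can produce a token,
so reduction can only lose tokens.  By linear typing, each entry of a
list has a token of its own, and so list lengths are controlled by the
number of tokens.  We run this argument backwards.  A grammar has no
linear types and may copy whatever it likes.  But our grammars cannot
produce tokens once their computation has begun, they keep them in
lists of a fixed total length, and the length of their output shows
whether a token was lost.  If none was, then each token has been used
exactly once at each stage.  Linearity is thus a consequence of the
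output, and it lets the grammar operate an exact counter.

The closest earlier work is~\cite{Unsafe26}, and no priority is claimed
for the failure of context-sensitivity as such.  Our proofs do not use
that result.  What we add is the characterization over one letter and
the passage to deterministic outputs in Section~\ref{S:Det}.  That
passage works for any language that is not context-sensitive, so it
could also be combined with~\cite{Unsafe26}.

Several other ingredients are borrowed.  Engelfriet~\cite{Engelfriet91}
separated classes of higher-order languages by complexity arguments.
The large counters of Section~\ref{S:Counting} are those of
Jones~\cite{Jones01}, and Hofmann~\cite{Hofmann02} computes with a
fixed stock of tokens that are borrowed and returned.  Arranging that
every error is a loss, and checking at the end that nothing was lost,
is familiar from lossy counter machines~\cite{Schnoebelen10}.  Sharing
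one choice among several uses by passing a continuation is the usual
simulation of call-by-value, studied for schemes by
Haddad~\cite{Haddad12}.  The enumeration in Section~\ref{S:Det} uses
Wadler's lists of successes~\cite{Wadler85}.

\section{Types and grammars}

\begin{DEF}[Types]
Types and their orders are given by
\[
\sigma,\tau ::= o \mid \sigma\to\tau,\qquad
\ord(o)=0,\qquad
\ord(\sigma\to\tau)=\max\{\ord(\sigma)+1,\ord(\tau)\}.
\]
\end{DEF}

If $o$ is replaced throughout $\sigma$ by a type of order $j$, the
order of $\sigma$ rises by exactly $j$.

\begin{DEF}[Grammars]
A \emph{grammar} has finitely many \emph{letters} of type $o\to o$, an
end marker $\ee$ of type $o$, finitely many typed \emph{nonterminals}
including a start symbol of type $o$, and finitely many \emph{rules}
\[
A\,x_1\ldots x_l\to t .
\]
Both sides have type $o$, and $t$ is built by application from letters,
$\ee$, nonterminals and the $x_i$.  The \emph{order} of the grammar is
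the largest order of a nonterminal.
\end{DEF}

A nonterminal may have several rules, written $A\,\vec x\to t\mid t'$,
or none.  A closed term of type $o$ has one of the three forms $\ee$,
$a\,t$ with a letter $a$, and $A\,\vec s$.

\begin{DEF}[Reduction]
We let $A\,\vec s\to t[\vec s/\vec x]$ for each rule $A\,\vec x\to t$,
and $a\,t\to a\,t'$ whenever $t\to t'$.  For a word $u=a_1\ldots a_m$
we abbreviate $a_1(\ldots(a_m\,t))$ by $u\,t$.  The \emph{language} of
$t$ is $L(t)=\{u\mid t\to^{*}u\,\ee\}$.  The language $L(G)$ of a
grammar is that of its start symbol.
\end{DEF}

This is the usual call-by-name semantics.  To describe several steps at
once, we write $t\br T$ for a set $T$ of terms if
\begin{itemize}
\item $t\to^{+}t'$ for every $t'\in T$, and
\item every reduction from $t$ to a term $u\,\ee$ meets $T$ after at
least one step.
\end{itemize}
Then $L(t)=\bigcup_{t'\in T}L(t')$.  The relation $\br$ is preserved by
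prefixing a letter.  It also composes: if $t\br T$ and $t'\br T_{t'}$
for all $t'\in T$, then $t\br\bigcup_{t'\in T}T_{t'}$.

A \emph{scheme} is a grammar with exactly one rule for each
nonterminal.  It \emph{generates the infinite word} $W$ if its start
symbol reduces to terms $u\,t$ for arbitrarily long prefixes $u$
of~$W$.  If terminal symbols of other arities are allowed, a scheme
generates a tree in the same way.  A grammar or scheme is \emph{safe}
if in each of its types the orders of the arguments are non-increasing,
and no subterm in argument position in a rule contains a variable of
order lower than its own.

We need safety only through the following published results.  The
\emph{Caucal hierarchy} consists of the edge-labelled graphs obtained,
up to isomorphism, from finite graphs by repeated unfolding and monadic
second-order (MSO) interpretation.  Words, trees and linear orders are
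regarded as graphs in the usual way.

\begin{fact}\label{fact-safe}
\begin{enumerate}
\item The Caucal hierarchy contains all trees generated by safe schemes
and is closed under MSO
interpretations~\cite{KNU02,Caucal02,CarayolWoehrle03}.
\item Each of its graphs is the $\varepsilon$-closure of the
configuration graph of a higher-order pushdown
automaton~\cite{CarayolWoehrle03}.  In particular, the labels of the
paths starting at a given vertex form a language accepted by a
nondeterministic higher-order pushdown automaton.
\item These automata accept exactly the languages of safe
grammars~\cite{DammGoerdt86}.
\item The languages of safe grammars are context-sensitive, that is,
they lie in nondeterministic linear space.  So do the images of regular
tree languages under finite compositions of nondeterministic macro tree
transducers~\cite{InabaManeth08}.
\end{enumerate}
\end{fact}

\begin{prop}[Path lengths]\label{prop-paths}
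Let $H$ be a graph in the Caucal hierarchy, and let $\alpha(x)$,
$\varphi(x,y)$ and $\beta(x)$ be MSO formulas.  Let $U$ be the set of
all $m\ge1$ for which $H$ has vertices $x_1,\ldots,x_m$ with
\[
\alpha(x_1),\quad \varphi(x_1,x_2),\quad\ldots,\quad
\varphi(x_{m-1},x_m),\quad \beta(x_m).
\]
Then $\{\la^m\mid m\in U\}$ is context-sensitive.
\end{prop}

\begin{proof}
We may assume $U\neq\emptyset$.  Define a new graph on the vertices
of~$H$.  It has an edge labelled $\mathtt s$ from every vertex to every
vertex satisfying $\alpha$, an edge labelled $\la$ for every pair
satisfying $\varphi$, and a loop labelled $\mathtt f$ at every vertex
satisfying $\beta$.  This graph is in the hierarchy by
Fact~\ref{fact-safe}(1).  Fix any vertex.  By parts (2)--(4) the labels
of the paths starting there form a context-sensitive language, and this
language contains $\mathtt s\,\la^{m-1}\mathtt f$ if and only if
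$m\in U$.
\end{proof}

\section{Counting}\label{S:Counting}

We first show what a grammar can compute if it is given access to one
bounded counter.  Fix a \emph{budget} $N\ge1$.  The grammars of this
section do not depend on $N$; only the meaning of their letters does.

\begin{DEF}[Instructions]
The four \emph{instructions} are the following partial maps on
$\{0,\ldots,N\}$.
\[
\begin{array}{ll@{\qquad\quad}ll}
\ins{inc}(c)=c+1 & \text{if } c<N & \ins{zero}(c)=c & \text{if } c=0\\
\ins{dec}(c)=c-1 & \text{if } c>0 & \ins{full}(c)=c & \text{if } c=N
\end{array}
\]
A \emph{control grammar} is a grammar whose letters are the
instructions.  For a closed term $t$ of type $o$ we write $t\ok c$ if
some word of $L(t)$ can be executed, from left to right, starting with
the value~$c$.
\end{DEF}

Hence $\ee\ok c$ always holds.  For an instruction $\iota$ we have
$\iota\,t\ok c$ if and only if $\iota(c)$ is defined and
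$t\ok{\iota(c)}$.  Finally, $A\,\vec s\ok c$ if and only if $t\ok c$
for some one-step reduct $t$ of $A\,\vec s$.  Only these three
properties are used below.

Define types $\nu_k$ and bounds $b_k=b_k(N)$ by
\[
\tB:=o\to o\to o,\qquad
\nu_0:=o\to o,\quad \nu_{k+1}:=\nu_k\to\tB,\qquad
b_0:=N+1,\quad b_{k+1}:=2^{b_k}.
\]
The order of $\nu_k$ is $k+1$.

\begin{DEF}[Representation]
All terms in this definition are closed, and $s,t$ range over terms of
type~$o$.
\begin{itemize}
\item A term $x$ of type $\tB$ \emph{represents} $1$ (true) if
$x\,s\,t\ok0\Leftrightarrow s\ok0$ for all $s,t$.  It represents $0$
(false) if $x\,s\,t\ok0\Leftrightarrow t\ok0$ for all $s,t$.
\item A term $x$ of type $\nu_0$ represents $j<b_0$ if
$x\,s\ok0\Leftrightarrow s\ok j$ for all $s$.
\item A term $x$ of type $\nu_{k+1}$ represents $j<b_{k+1}$ if,
whenever $y$ of type $\nu_k$ represents $i<b_k$, the term $x\,y$
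represents the coefficient of $2^i$ in the binary expansion of~$j$.
\end{itemize}
\end{DEF}

So a number of the lowest level is a program that sets the counter, and
a number of a higher level is a table of its digits.  We introduce
nonterminals $\nt{Zero}_k$ and $\nt{Top}_k$ of type $\nu_k$,
$\nt{Succ}_k$ and $\nt{Pred}_k$ of type $\nu_k\to\nu_k$, and
$\nt{Test}_k$ of type $\nu_k\to\tB$.  At level $0$ their rules, with an
auxiliary nonterminal $\nt{Clear}$, are
\begin{align*}
\nt{Zero}_0\,s &\to s &
\nt{Top}_0\,s &\to \ins{full}\,s \mid \ins{inc}\,(\nt{Top}_0\,s)\\
\nt{Succ}_0\,x\,s &\to x\,(\ins{inc}\,s) &
\nt{Clear}\,s &\to \ins{zero}\,s \mid \ins{dec}\,(\nt{Clear}\,s)\\
\nt{Pred}_0\,x\,s &\to x\,(\ins{dec}\,s) &
\nt{Test}_0\,x\,s\,t &\to x\,(\ins{zero}\,s)\mid
                          x\,(\ins{dec}\,(\nt{Clear}\,t)).
\end{align*}
At level $k+1$ we use auxiliary nonterminals $\nt{All}^0_k$ and
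$\nt{All}^1_k$ of type $\nu_{k+1}\to\nu_k\to\tB$.  Writing $y^-$ for
$(\nt{Pred}_k\,y)$, the rules are
\begin{align*}
\nt{Zero}_{k+1}\,y\,s\,t &\to t\\
\nt{Top}_{k+1}\,y\,s\,t &\to s\\
\nt{All}^1_k\,x\,y\,s\,t &\to
  \nt{Test}_k\,y\,s\,\bigl(x\,y^-\,(\nt{All}^1_k\,x\,y^-\,s\,t)\,t\bigr)\\
\nt{All}^0_k\,x\,y\,s\,t &\to
  \nt{Test}_k\,y\,s\,\bigl(x\,y^-\,t\,(\nt{All}^0_k\,x\,y^-\,s\,t)\bigr)\\
\nt{Succ}_{k+1}\,x\,y\,s\,t &\to
  \nt{All}^1_k\,x\,y\,(x\,y\,t\,s)\,(x\,y\,s\,t)\\
\nt{Pred}_{k+1}\,x\,y\,s\,t &\to
  \nt{All}^0_k\,x\,y\,(x\,y\,t\,s)\,(x\,y\,s\,t)\\
\nt{Test}_{k+1}\,x\,s\,t &\to
  x\,\nt{Top}_k\,t\,(\nt{All}^0_k\,x\,\nt{Top}_k\,s\,t).
\end{align*}

\begin{lem}[Arithmetic]\label{lem-arith}
$\nt{Zero}_k$ represents $0$ and $\nt{Top}_k$ represents $b_k-1$.  If
$x$ of type $\nu_k$ represents $j$, then $\nt{Test}_k\,x$ represents
the truth value of $j=0$, the term $\nt{Succ}_k\,x$ represents $j+1$
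provided $j+1<b_k$, and $\nt{Pred}_k\,x$ represents $j-1$ provided
$j>0$.
\end{lem}

\begin{proof}
Induction on $k$.

\textbf{Case} $0$.  Induction on $c$ gives
$\nt{Clear}\,s\ok c\Leftrightarrow s\ok0$, and induction on $N-c$ gives
$\nt{Top}_0\,s\ok c\Leftrightarrow s\ok N$.  The claims on
$\nt{Zero}_0$, $\nt{Succ}_0$ and $\nt{Pred}_0$ are immediate from their
rules.  The first reduct of $\nt{Test}_0\,x\,s\,t$ satisfies
$\Downarrow_0$ exactly if $j=0$ and $s\ok0$.  The second does so
exactly if $j>0$ and $t\ok0$.

\textbf{Case} $k+1$.  The claims on $\nt{Zero}_{k+1}$ and
$\nt{Top}_{k+1}$ are clear.  Let $x$ represent $j<b_{k+1}$ and let $y$
represent $i<b_k$.  We show by induction on $i$ that
$\nt{All}^v_k\,x\,y$ represents the truth value of ``all digits of $j$
in positions below $i$ equal $v$''.  For $i=0$ the test selects $s$.
For $i>0$ it selects its other branch, where $y^-$ represents $i-1$.
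There the digit in position $i-1$ is inspected, and the branch $t$ is
selected if that digit differs from $v$.  Otherwise the side induction
hypothesis applies.

Adding $1$ flips a digit exactly if all lower digits are $1$, and
subtracting $1$ flips it exactly if all lower digits are $0$.  This is
what the rules for $\nt{Succ}_{k+1}$ and $\nt{Pred}_{k+1}$ do.  The
rule for $\nt{Test}_{k+1}$ checks that the highest digit and all lower
digits are $0$.
\end{proof}

A \emph{counter machine} has finitely many counters and states.  A
state either accepts, or rejects, or increments a counter and jumps, or
tests a counter.  A test jumps to one state if the counter is zero, and
otherwise decrements it and jumps to another.  The input $N\ge1$ is
given in the first counter, the others being zero.  We call the machine
\emph{$k$-bounded} if on every input $N$ it halts and keeps all
counters below $b_k(N)$.

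\begin{prop}\label{prop-control}
For every $k$-bounded counter machine there is a control grammar of
order at most $k+2$, with start symbol $S$, such that for all $N\ge1$
the machine accepts $N$ if and only if $S\ok0$ holds for the
budget~$N$.
\end{prop}

\begin{proof}
Take the rules above up to level $k$.  For each state $q$ add a
nonterminal $Q_q$ with one parameter of type $\nu_k$ for each counter.
According to the kind of $q$, its rule is one of
\begin{align*}
Q_q\,\vec x&\to\ee\\
Q_q\,\vec x&\to Q_{q'}\,x_1\ldots(\nt{Succ}_k\,x_h)\ldots x_r\\
Q_q\,\vec x&\to \nt{Test}_k\,x_h\,(Q_{q'}\,\vec x)\,
  \bigl(Q_{q''}\,x_1\ldots(\nt{Pred}_k\,x_h)\ldots x_r\bigr),
\end{align*}
and a rejecting state has no rule.  Suppose that the terms $\vec x$
represent the counters at a point of the run on $N$ where the state
is~$q$.  By Lemma~\ref{lem-arith} and induction on the number of
remaining steps, $Q_q\,\vec x\ok0$ if and only if the run accepts.  For
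the initial state $q_0$ add
\begin{align*}
S&\to\nt{Load}\,\nt{Top}_0\,\nt{Zero}_k\\
\nt{Load}\,y\,x&\to\nt{Test}_0\,y\,
  (Q_{q_0}\,x\,\nt{Zero}_k\ldots\nt{Zero}_k)\,
  \bigl(\nt{Load}\,(\nt{Pred}_0\,y)\,(\nt{Succ}_k\,x)\bigr).
\end{align*}
Since $\nt{Top}_0$ represents $N$ and $N<b_k$, this loop reaches
$Q_{q_0}$ with a first argument representing~$N$.  No nonterminal has a
parameter of order above $k+1$.
\end{proof}

A Turing machine that works in space $s(N)\ge N$ can be simulated by a
counter machine whose counters are bounded by
$2^{O(s(N))}$~\cite{FMR68}.  Finitely many inputs can always be decided
by a table in the states, without any counter exceeding $N$.  Hence a
bound that holds for all large $N$ is enough, and every elementary set
is decided by a $k$-bounded machine for some~$k$.

\section{Length of generated words}\label{S:Length}

It remains to supply the counter, and we first describe the idea.  The
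grammar creates $N$ tokens, namely the strings of lengths
$1,2,4,\ldots,2^{N-1}$.  It keeps them in two purses, and the value of
the counter is the number of entries in the second one.  To execute an
instruction, it fills two new purses by drawing $N$ times from the old
ones, which are then discarded.  For a test for zero, say, it draws
from the first purse only.

Drawing does not remove an entry, so nothing stops the grammar from
drawing one token twice.  But there are only $N$ draws, so some other
token is then left behind, and it can never reappear.  At the end the
grammar draws $N$ more times and prints what it has drawn.  The total
length is $2^N-1$ only if all $N$ tokens are still there.  In this way
one number certifies the whole computation, however long it was.

We use the types
\[
\tD:=o\to o,\qquad
\tP:=(\tD\to o)\to o,\qquad
\tC:=\tP\to\tP\to o,\qquad
\tI:=(\tC\to\tC)\to\tC\to\tC
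\]
of tokens, purses, continuations and iterators.  Their orders are $1$,
$3$, $4$ and $6$.  The only letter is $\la$.  The variables below have
the types
\[
z:o,\quad d,d':\tD,\quad f:\tD\to o,\quad p,p_i,q_i:\tP,\quad
\kappa:\tC,\quad g:\tC\to\tC,\quad n:\tI,
\]
and these determine the types of the nonterminals.  We write $\vec p$
for $p_0\,p_1$, and likewise $\vec q$.

\begin{DEF}[Tokens, purses and iterators]
The nonterminal $\nt{Empty}$ has type $\tP$ and no rules.  Further,
\begin{align*}
\nt{Twice}\,d\,z&\to d\,(d\,z) &
\nt{Nil}\,g\,\kappa\,\vec p&\to\kappa\,\vec p\\
\nt{Add}\,d\,p\,f&\to f\,d\mid p\,f &
\nt{More}\,n\,g\,\kappa\,\vec p&\to g\,(n\,g\,\kappa)\,\vec p.
\end{align*}
The \emph{tokens} are the terms $d_0:=\la$ and
$d_{j+1}:=\nt{Twice}\,d_j$, and the \emph{value} of $d_j$ is $2^j$.
The \emph{iterators} are $n_0:=\nt{Nil}$ and $n_{j+1}:=\nt{More}\,n_j$.
A \emph{purse} is a term
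$\nt{Add}\,d_{j_1}(\ldots(\nt{Add}\,d_{j_l}\,\nt{Empty}))$, and the $l$
token occurrences displayed are its \emph{entries}.  A \emph{state} is
a pair of purses.
\end{DEF}

By induction on $j$, the term $d_j\,z$ reduces to $\la^{2^j}z$ with no
choice arising on the way.

\begin{DEF}[Rounds]\label{def-rounds}
With each instruction $\iota$ we associate two subsets $F_\iota$ and
$R_\iota$ of $\{0,1\}^2$.
\[
\begin{array}{c|cccc}
\iota&\ins{inc}&\ins{dec}&\ins{zero}&\ins{full}\\ \hline
F_\iota&\{(0,1)\}&\{(1,0)\}&\{(0,0)\}&\{(1,1)\}\\
R_\iota&\{(0,0),(1,1)\}&\{(0,0),(1,1)\}&\{(0,0)\}&\{(1,1)\}
\end{array}
\]
Let $\vec p$ and $\vec q$ be states and let $R\subseteq\{0,1\}^2$.  An
\emph{$R$-draw} from $\vec p$ into $\vec q$ chooses a pair $(i,j)\in R$
and an entry $d$ of $p_i$, and replaces $q_j$ by $\nt{Add}\,d\,q_j$.
It leaves $\vec p$ unchanged.  For a budget $N$ we write
$\vec p\Rightarrow_\iota\vec q$, and speak of a \emph{round}, if
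$\vec q$ results from two empty purses by one $F_\iota$-draw from
$\vec p$ followed by $N-1$ many $R_\iota$-draws from $\vec p$.
\end{DEF}

The following rules carry out rounds and print the result.
\begin{align*}
\nt{Put}_0\,\kappa\,\vec q\,d&\to\kappa\,(\nt{Add}\,d\,q_0)\,q_1\\
\nt{Put}_1\,\kappa\,\vec q\,d&\to\kappa\,q_0\,(\nt{Add}\,d\,q_1)\\
\nt{Draw}_R\,\vec p\,\kappa\,\vec q&\to p_i\,(\nt{Put}_j\,\kappa\,\vec q)
   \qquad\text{for each }(i,j)\in R\\
\nt{Do}_\iota\,n\,\kappa\,\vec p&\to
   \nt{Draw}_{F_\iota}\,\vec p\,
   \bigl(n\,(\nt{Draw}_{R_\iota}\,\vec p)\,\kappa\bigr)\,
   \nt{Empty}\,\nt{Empty}\\[1ex]
\nt{Emit}\,\kappa\,\vec p\,d&\to d\,(\kappa\,\vec p)\\
\nt{Out}\,\kappa\,\vec p&\to p_0\,(\nt{Emit}\,\kappa\,\vec p)\mid
                             p_1\,(\nt{Emit}\,\kappa\,\vec p)\\
\nt{End}\,\vec p&\to\ee\\
\nt{Fin}\,n\,\vec p&\to\nt{Out}\,(n\,\nt{Out}\,\nt{End})\,\vec p
\end{align*}

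\begin{lem}\label{lem-round}
For every state $\vec p$ and every closed term $\kappa$ of type $\tC$,
\begin{align*}
\nt{Do}_\iota\,n_{N-1}\,\kappa\,\vec p
  &\br\{\kappa\,\vec q\mid\vec p\Rightarrow_\iota\vec q\,\},\\
\nt{Fin}\,n_{N-1}\,\vec p
  &\br\{\la^m\,\ee\mid m\text{ is a sum of $N$ values of entries of }
        \vec p\,\},
\end{align*}
where in the second line an entry may be used repeatedly.
\end{lem}

\begin{proof}
Induction on a purse $p$ shows
$p\,f\br\{f\,d\mid d\text{ an entry of }p\}$.  Hence
$\nt{Draw}_R\,\vec p\,\kappa\,\vec q\br T$, where $T$ consists of the
terms $\kappa\,\vec q\,'$ such that $\vec q\,'$ results from $\vec q$
by one $R$-draw from $\vec p$.  The only reduct of
$n_0\,g\,\kappa\,\vec q$ is $\kappa\,\vec q$, and the only reduct of
$n_{j+1}\,g\,\kappa\,\vec q$ is $g\,(n_j\,g\,\kappa)\,\vec q$.  By
induction on $j$, therefore,
$n_j\,(\nt{Draw}_R\,\vec p)\,\kappa\,\vec q$ performs exactly $j$ such
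draws and then calls $\kappa$.  This gives the first claim.  The second
follows in the same way from
\[
\nt{Out}\,\kappa\,\vec p\br
\{\la^{2^j}(\kappa\,\vec p)\mid d_j\text{ an entry of }\vec p\,\}.
\qedhere
\]
\end{proof}

Call a state \emph{complete} if its entries are $d_0,\ldots,d_{N-1}$,
each occurring exactly once.  The \emph{count} of $\vec p$ is the
number of entries of $p_1$.

\begin{lem}[Conservation of tokens]\label{lem-conserve}
Consider rounds
$\vec p^{\,0}\Rightarrow_{\iota_1}\vec p^{\,1}\Rightarrow_{\iota_2}
\cdots\Rightarrow_{\iota_l}\vec p^{\,l}$
with $\vec p^{\,0}$ complete.  If all of $d_0,\ldots,d_{N-1}$ are
entries of $\vec p^{\,l}$, then all the states are complete.
\end{lem}

\begin{proof}
A token that is an entry after a round was an entry before it.  So
every $\vec p^{\,i}$ has all $N$ tokens among its entries.  For $i>0$
it has exactly $N$ entries, one for each draw.  Hence no token occurs
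twice.
\end{proof}

\begin{lem}[Complete rounds are exact]\label{lem-exact}
Let $\vec p$ be complete with count $c$.  There is a complete $\vec q$
with $\vec p\Rightarrow_\iota\vec q$ if and only if $\iota(c)$ is
defined, and every such $\vec q$ has count $\iota(c)$.
\end{lem}

\begin{proof}
The result of a round is complete exactly if each of the $N$ entries of
$\vec p$ is drawn once.  For $\ins{inc}$ this is possible exactly if
$p_0$ has an entry for the first draw, that is, if $c<N$.  That entry
goes into $q_1$ and all others keep their side, so the new count is
$c+1$.  For $\ins{zero}$ all draws are from $p_0$, so it is possible
exactly if $c=0$, and the new count is $0$.  The instructions
$\ins{dec}$ and $\ins{full}$ are symmetric to these.
\end{proof}

We now let a control grammar issue the instructions.

\begin{DEF}[The grammar $G_K$]
Let $K$ be a control grammar with start symbol $S$.  For a type
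$\sigma$ let $\hat\sigma$ result from replacing $o$ by $\tC$.  For each
nonterminal $A$ of $K$, of type $\sigma$, take a nonterminal $\hat A$
of type $\tI\to\hat\sigma$.  For a term $t$ of $K$ let $\hat t$ result
from the replacements
\[
A\mapsto\hat A\,n,\qquad \iota\mapsto\nt{Do}_\iota\,n,\qquad
\ee\mapsto\nt{Fin}\,n,
\]
the types of the variables being changed accordingly.  The grammar
$G_K$ has the rules given so far in this section, a rule
$\hat A\,n\,\vec x\,\vec p\to\hat t\,\vec p$ for each rule
$A\,\vec x\to t$ of $K$, and, for its start symbol $\nt{Start}$, the
rules
\begin{align*}
\nt{Start}&\to\nt{Init}\;\nt{Nil}\;\la\;
   (\nt{Twice}\,(\nt{Twice}\,\la))\;(\nt{Add}\,\la\,\nt{Empty})\\
\nt{Init}\,n\,d\,d'\,p&\to d'\,(\hat S\,n\,p\,\nt{Empty})\\
\nt{Init}\,n\,d\,d'\,p&\to\nt{Init}\,(\nt{More}\,n)\,(\nt{Twice}\,d)\,
   (\nt{Twice}\,(\nt{Twice}\,d'))\,(\nt{Add}\,(\nt{Twice}\,d)\,p).
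\end{align*}
\end{DEF}

The nonterminals with a parameter $n$ have order at least $7$, and the
passage from $\sigma$ to $\hat\sigma$ adds $4$.  So $G_K$ has order
$\max\{7,\ord(K)+4\}$.

\begin{lem}\label{lem-lift}
Let $t$ be a closed term of $K$ of type $o$, and form $\hat t$ with
$n:=n_{N-1}$.  For a state $\vec p$, we have
$\la^m\in L(\hat t\,\vec p)$ if and only if there are a word
$\iota_1\ldots\iota_l\in L(t)$ and rounds
$\vec p\Rightarrow_{\iota_1}\cdots\Rightarrow_{\iota_l}\vec q$ such
that $m$ is a sum of $N$ values of entries of $\vec q$.
\end{lem}

\begin{proof}
We distinguish the three forms of $t$.
\begin{itemize}
\item If $t=\ee$, then $\hat t\,\vec p=\nt{Fin}\,n_{N-1}\,\vec p$, and
the claim is the second part of Lemma~\ref{lem-round}.
\item If $t=\iota\,s$, then
$\hat t\,\vec p\br\{\hat s\,\vec q\mid\vec p\Rightarrow_\iota\vec q\,\}$
by the first part of that lemma.
\item If $t=A\,\vec s$, then the one-step reducts of $\hat t\,\vec p$
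are exactly the terms $\hat r\,\vec p$ with $t\to r$, because the
replacement commutes with substitution.
\end{itemize}
The direction from left to right now follows by induction on the length
of a reduction $\hat t\,\vec p\to^*\la^m\,\ee$.  The converse follows
by induction on $l$ plus the length of a reduction
$t\to^*\iota_1\ldots\iota_l\,\ee$.
\end{proof}

Put $\code(N):=4^N+2^N-1$.

\begin{satz}\label{main-theorem}
Let $K$ be a control grammar with start symbol $S$.  For every $N\ge1$,
\[
\la^{\code(N)}\in L(G_K)
\quad\Longleftrightarrow\quad
S\ok0\text{ holds for the budget }N.
\]
\end{satz}

\begin{proof}
After $M-1$ uses of the last rule, the first three arguments of
$\nt{Init}$ are $n_{M-1}$, $d_{M-1}$ and $d_{2M}$, and the fourth is a
purse $p^M$ with the entries $d_{M-1},\ldots,d_0$.  Hence
\[
\nt{Start}\br
\bigl\{\la^{4^M}(\hat S\,n_{M-1}\,p^M\,\nt{Empty})\bigm| M\ge1\bigr\}.
\]
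For the budget $M$, the state $(p^M,\nt{Empty})$ is complete and has
count $0$.

Assume $S\ok0$ for the budget $N$, and take a word of $L(S)$ that can
be executed from $0$.  By Lemma~\ref{lem-exact} it is matched by rounds
that start at $(p^N,\nt{Empty})$ and pass through complete states only.
The values of the $N$ entries of the last state add up to $2^N-1$.
Lemma~\ref{lem-lift} gives $\la^{\code(N)}\in L(G_K)$.

Conversely, assume $\la^{\code(N)}\in L(G_K)$.  By
Lemma~\ref{lem-lift} we have $\code(N)=4^M+m$ for some $M\ge1$.  Here
$m$ is a sum of $M$ values of entries of a state $\vec q$, which is
reached from $(p^M,\nt{Empty})$ by rounds with budget $M$ along a word
$w\in L(S)$.  All these values are at most $2^{M-1}$, so
$m\le M2^{M-1}<4^M$.  Thus $\code(N)$ lies in the interval
$[4^M,2\cdot4^M)$.  It also lies in $[4^N,2\cdot4^N)$, and these
intervals are disjoint for $M\neq N$.  So $M=N$ and $m=2^N-1$.

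A sum of $j$ powers of two has at most $j$ ones in its binary
expansion.  If two of the $N$ summands of $m$ were equal, we could
merge them and write $2^N-1$ as a sum of $N-1$ powers of two, which is
impossible.  Hence the summands are distinct, and all of
$d_0,\ldots,d_{N-1}$ are entries of $\vec q$.  By
Lemma~\ref{lem-conserve} all states along $w$ are complete.  By
Lemma~\ref{lem-exact} their counts form an execution of $w$ starting
from~$0$.
\end{proof}

\begin{bsp}[A failed test]
Let $N=2$, so that the tokens have the values $1$ and $2$ and
$\code(2)=19$.  Consider the word $\ins{inc}\;\ins{zero}$, which cannot
be executed.  The round for $\ins{inc}$ leaves exactly one entry in the
first purse.  The round for $\ins{zero}$ does not block, but has to
draw this entry twice.  The output therefore has length $16+1+1$ or
$16+2+2$.  The failed test shows only in that length $19$ is missed.
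\end{bsp}

\begin{cor}[Elementary sets]\label{cor-elementary}
A set $A$ of positive integers is elementary if and only if there is a
grammar $G$ over the letter $\la$ with
\[
A=\{N\ge1\mid\la^{\code(N)}\in L(G)\}.
\]
If $A$ is decided by a $k$-bounded counter machine with $k\ge1$, then
$G$ can be taken of order at most $k+6$.
\end{cor}

\begin{proof}
Proposition~\ref{prop-control} and Theorem~\ref{main-theorem} give $G$
and the bound on its order.  Conversely, a grammar can be read as a
scheme in which choices are branching nodes.  Whether it generates a
given word is then expressed by a tree automaton of size linear in the
word.  For a scheme of order $j$, acceptance by such an automaton is
decidable in $j$-fold exponential time~\cite{Ong06,KobayashiOng11}.  As
$\code$ is elementary, so is~$A$.
\end{proof}

\begin{cor}[One-letter languages]\label{cor-unary}
There is a grammar $G_0$ of order at most $9$ over one letter whose
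language is not context-sensitive.  No safe grammar, of any order and
over any alphabet, has the same set of word lengths.
\end{cor}

\begin{proof}
By the space hierarchy theorem, some set of binary strings is decidable
in space $2^{4^\ell}$ but not in space $O(2^{2^{\ell+3}})$, where
$\ell$ is the length of the input.  Identify a string $x$ with the
number $N$ whose binary expansion is $1x$, so that
$2^\ell\le N<2^{\ell+1}$.  The resulting set $A$ of numbers is
decidable in space $2^{N^2}$.  Since $2^{O(2^{N^2})}$ is eventually
below $b_3(N)=2^{2^{2^{N+1}}}$, a $3$-bounded counter machine
decides~$A$.  Let $G_0$ be the grammar given by
Corollary~\ref{cor-elementary}.

Suppose that $L(G_0)$ is context-sensitive.  We have
$\code(N)<2\cdot4^N$, so by Savitch's theorem $A$ is decidable in space
$O(16^N)$.  This is a contradiction, because $16^N<2^{2^{\ell+3}}$.

Renaming all letters to $\la$ preserves safety.  So the last claim
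follows from Fact~\ref{fact-safe}(4).
\end{proof}

\section{Deterministic outputs}\label{S:Det}

The grammar $G_0$ depends heavily on nondeterminism.  We now remove it
by letting a scheme list all derivations one after the other.  A safe
scheme could not produce such a list, because a nondeterministic safe
device could then pick a single item from it.  Throughout,
$U_0:=\{m\mid\la^m\in L(G_0)\}$.  All members of $U_0$ are positive.

\subsection{Infinite words}

\begin{lem}[Enumeration]\label{lem-enum}
Let $G$ be a grammar of order $j$ with $L(G)\neq\emptyset$, and let
$\lb$ be a new letter.  Some scheme of order at most $j+3$ generates an
infinite word $u_1\lb\,u_2\lb\,u_3\lb\ldots$ in which every $u_i$
belongs to $L(G)$ and every word of $L(G)$ occurs infinitely often
among the~$u_i$.
\end{lem}

\begin{proof}
Let $A_1,\ldots,A_r$ be the nonterminals of $G$, with start symbol
$A_1$.  We first bound the depth of recursion.  Introduce copies
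$A_i^k$ for $k\ge0$.  The copy $A_i^0$ has no rules, and $A_i^{k+1}$
has the rules of $A_i$ with each $A_h$ on the right replaced by
$A_h^k$.  Erasing the superscripts turns a reduction of copies into a
reduction of $G$.  Conversely, a reduction from $A_1$ of length at most
$k$ can be carried out from $A_1^k$, since each step lowers the least
superscript by at most one.  So $L(A_1^k)\subseteq L(G)$ for all $k$,
and each word of $L(G)$ lies in $L(A_1^k)$ for all large~$k$.

For closed terms of type $o$ over the copies, write $t\succ t'$ if
$t=a\,t'$ for a letter $a$, or if $t$ begins with a nonterminal and
$t\to t'$.  This relation is well-founded.  To see this, translate
$A_i^0$ as a free variable and $A_i^{k+1}$ as
$\lambda\vec x.\,c\,t_1\ldots t_l$, where $t_1,\ldots,t_l$ are the
translations of its right-hand sides and $c$ is a free variable of
suitable type.  Each $\succ$-step becomes zero or more $\beta$-steps
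followed by the passage to a proper subterm.  An infinite descending
chain would thus contradict strong normalization of the simply typed
$\lambda$-calculus.

We now define the scheme.  Let $\sigma^*$ result from $\sigma$ by
replacing $o$ with $(o\to o)\to o\to o$, which raises the order by $2$.
The first new argument $w$ holds the letters collected so far, and the
second argument $z$ says what is to be done next.  For a term $t$ of
$G$, let $t^\circ$ result from replacing each letter $a$ by
$\nt{Let}_a$, the end marker by $\nt{Stop}$, and each $A_h$ by a
variable $Y_h$, all types $\sigma$ being changed to $\sigma^*$.  If
$A_i$ has the rules $A_i\,\vec x\to t_1\mid\ldots\mid t_l$, the scheme
has the rules
\begin{align*}
\nt{Bot}_i\,\vec x\,w\,z&\to z\\
\nt{Next}_i\,\vec Y\,\vec x\,w\,z&\to
   t_1^\circ\,w\,\bigl(t_2^\circ\,w\,(\ldots(t_l^\circ\,w\,z))\bigr),
\end{align*}
where the second right-hand side is $z$ if $l=0$.  Its remaining rules,
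with start symbol $\nt{Begin}$, are
\begin{align*}
\nt{Id}\,z&\to z &
\nt{Let}_a\,x\,w\,z&\to x\,(\nt{Cat}_a\,w)\,z\\
\nt{Cat}_a\,w\,z&\to w\,(a\,z) &
\nt{Stop}\,w\,z&\to w\,(\lb\,z)\\
\nt{Begin}&\to\nt{Main}\,\nt{Bot}_1\ldots\nt{Bot}_r &
\nt{Main}\,\vec Y&\to Y_1\,\nt{Id}\,
  \bigl(\nt{Main}\,(\nt{Next}_1\vec Y)\ldots(\nt{Next}_r\vec Y)\bigr).
\end{align*}
The $Y_h$ have order at most $j+2$, so the scheme has order at most
$j+3$.

Put $T_i^0:=\nt{Bot}_i$ and
$T_i^{k+1}:=\nt{Next}_i\,T_1^k\ldots T_r^k$.  For a closed term $t$
over the copies, define $t^*$ like $t^\circ$, but with $A_i^k$ replaced
by $T_i^k$.  Say that $w$ \emph{prints} the word $v$ if
$w\,z\to^*v\,z$ for all closed $z$.  We claim that for each closed $t$
of type $o$ there is a finite list $u_1,\ldots,u_s$, consisting exactly
of the words of $L(t)$, possibly repeated, such that
\begin{equation}\label{eq-list}
t^*\,w\,z\;\to^*\;v\,u_1\,\lb\;\ldots\;v\,u_s\,\lb\;z
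\end{equation}
for all closed $z$ and all $w$ that print a word $v$.  The proof is by
induction along $\succ$.

\textbf{Case} $t=\ee$.  Then
$t^*\,w\,z\to w\,(\lb\,z)\to^*v\,\lb\,z$.

\textbf{Case} $t=a\,t'$.  Then
$t^*\,w\,z\to t'^*\,(\nt{Cat}_a\,w)\,z$, and $\nt{Cat}_a\,w$ prints
$va$.  Apply the induction hypothesis to $t'$.

\textbf{Case} $t=A_i^0\,\vec s$.  Then $L(t)=\emptyset$ and
$t^*\,w\,z\to z$.

\textbf{Case} $t=A_i^{k+1}\,\vec s$.  Let $r_1,\ldots,r_l$ be the
reducts of $t$ by the $l$ rules.  Then
$t^*\,w\,z\to r_1^*\,w\,(\ldots(r_l^*\,w\,z))$.  Apply the induction
hypothesis to $r_1,\ldots,r_l$ in turn and concatenate the lists.

By~\eqref{eq-list}, the term $\nt{Main}\,T_1^k\ldots T_r^k$ outputs the
words of $L(A_1^k)$, each followed by $\lb$, and continues as
$\nt{Main}\,T_1^{k+1}\ldots T_r^{k+1}$.  We call this \emph{stage} $k$.
Every word of $L(G)$ is output in all sufficiently late stages.  As
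$L(G)\neq\emptyset$, the output is infinite.
\end{proof}

\begin{satz}\label{thm-word}
A scheme of order at most $12$ generates an infinite word
\[
W=\la^{m_1}\,\lb\,\la^{m_2}\,\lb\,\la^{m_3}\,\lb\ldots
\]
such that no infinite word with the same finite factors as $W$ belongs
to the Caucal hierarchy.  In particular, no safe scheme generates $W$.
\end{satz}

\begin{proof}
Apply Lemma~\ref{lem-enum} to $G_0$.  Then $\lb\,\la^m\,\lb$ is a
factor of $W$ exactly if $m\in U_0$.  Suppose that a word in the
hierarchy has the same factors.  Let $\alpha(x)$ say that position $x$
carries $\la$ and is preceded by $\lb$.  Let $\beta(x)$ say that $x$
carries $\la$ and is followed by $\lb$.  Let $\varphi(x,y)$ say that
$y$ is the next position after $x$ and that both carry $\la$.  The set
$U$ of Proposition~\ref{prop-paths} is then $U_0$, contradicting
Corollary~\ref{cor-unary}.  The last claim follows by
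Fact~\ref{fact-safe}(1).
\end{proof}

\subsection{Linear orders}

The \emph{frontier} of a tree is the set of its leaves, ordered from
left to right.  The frontiers of safe schemes and the linear orders in
the Caucal hierarchy have been studied by Braud and
Carayol~\cite{BraudCarayol10}.  We write $\zeta$ for the order type of
the integers, and $m$ for that of an $m$-element chain.

\begin{satz}\label{thm-order}
With the $m_i$ of Theorem~\ref{thm-word}, the scattered linear order
\[
m_1+\zeta+m_2+\zeta+m_3+\zeta+\cdots
\]
is the frontier of the tree generated by a scheme of order at most
$12$.  It does not belong to the Caucal hierarchy, and hence is not
isomorphic to the frontier of the tree of any safe scheme.
\end{satz}

\begin{proof}
Take a binary symbol $\ins{node}$ and a nullary symbol $\ins{leaf}$.
In the scheme for $W$, turn $\la$ and $\lb$ into nonterminals with the
rules
\begin{align*}
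\la\,z&\to\ins{node}\;\ins{leaf}\;z &
Z_-&\to\ins{node}\;Z_-\;\ins{leaf}\\
\lb\,z&\to\ins{node}\,(\ins{node}\,Z_-\,Z_+)\,z &
Z_+&\to\ins{node}\;\ins{leaf}\;Z_+ .
\end{align*}
The frontiers of $Z_-$ and $Z_+$ are ordered like the negative and the
positive integers.  So each $\la$ contributes one point and each $\lb$
a copy of $\zeta$.

Let $\alpha(x)$ say that $x$ has no immediate predecessor, $\beta(x)$
that it has no immediate successor, and $\varphi(x,y)$ that $y$ is the
immediate successor of $x$.  Then $\alpha$ holds exactly of the first
points of the finite summands $m_i$, and $\beta$ exactly of their last
points.  No $\varphi$-step leaves a summand.  If the order were in the
hierarchy, Proposition~\ref{prop-paths} would therefore make $L(G_0)$
context-sensitive.  Finally, the frontier of a tree is MSO
interpretable in that tree, so Fact~\ref{fact-safe}(1) gives the last
claim.
\end{proof}

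\subsection{String functions}

Compositions of macro tree transducers are the safe counterpart of the
simply typed $\lambda$-calculus as a device for transforming
trees~\cite{EngelfrietVogler88}.  They turn out to be weaker even when
the input is a numeral and the output a string.  Numerals and strings
are given to $\lambda$-terms in their Church encodings, and to
transducers as monadic trees.

\begin{satz}\label{thm-function}
There are a type $\tau$ and a closed simply typed $\lambda$-term of
type
\[
\bigl((\tau\to\tau)\to\tau\to\tau\bigr)\to
(o\to o)\to(o\to o)\to o\to o
\]
that defines a function $h\colon\mathbb N\to\{\la,\lb\}^*$ which no
finite composition of macro tree transducers computes.
\end{satz}

\begin{proof}
Let $h(k)$ be the word output in stage $k$ by the scheme for $W$.  The
nonterminals of this scheme other than $\nt{Begin}$ and $\nt{Main}$ are
defined without recursion, so they can be read as $\lambda$-terms with
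the free variables $\la$ and $\lb$.  Let $\sigma_1,\ldots,\sigma_r$ be
the types of $Y_1,\ldots,Y_r$ and put
\begin{gather*}
\tau:=(\sigma_1\to\cdots\to\sigma_r\to o)\to o,\qquad
\langle t_1,\ldots,t_r\rangle:=\lambda g.\,g\,t_1\ldots t_r,\\
\pi_i:=\lambda y\,\vec z.\,y\,(\lambda\vec Y.\,Y_i\,\vec z),
\end{gather*}
where $\vec z$ is a full list of arguments for $\sigma_i$.  Then
$\pi_i\langle t_1,\ldots,t_r\rangle$ is $\beta\eta$-equal to $t_i$.
With
\[
D:=\lambda y.\,\bigl\langle
\nt{Next}_1\,(\pi_1y)\ldots(\pi_ry),\;\ldots,\;
\nt{Next}_r\,(\pi_1y)\ldots(\pi_ry)\bigr\rangle,
\]
the $k$-fold application of $D$ to
$\langle\nt{Bot}_1,\ldots,\nt{Bot}_r\rangle$ is $\beta\eta$-equal to
$\langle T_1^k,\ldots,T_r^k\rangle$.  By~\eqref{eq-list}, $h$ is
defined by
\[
\lambda n\,\la\,\lb\,z.\;
\pi_1\,\bigl(n\,D\,\langle\nt{Bot}_1,\ldots,\nt{Bot}_r\rangle\bigr)\,
\nt{Id}\,z .
\]

Suppose that a composition of macro tree transducers computes $h$.
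Append a nondeterministic top-down transducer that skips some number of
blocks $\la^m\lb$, copies the letters $\la$ of the next block, and
discards the rest.  This is a macro tree transducer without parameters.
The image of the regular set of all numerals under the extended
composition is $L(G_0)$.  This contradicts Fact~\ref{fact-safe}(4) and
Corollary~\ref{cor-unary}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMO05}
Klaus Aehlig, Jolie~G. de~Miranda, and C.-H.~Luke Ong.
\newblock Safety is not a restriction at level 2 for string languages.
\newblock In {\em Proceedings FoSSaCS}, 2005.

\bibitem{AehligSchwichtenberg02}
Klaus Aehlig and Helmut Schwichtenberg.
\newblock A syntactical analysis of non-size-increasing polynomial time
computation.
\newblock {\em ACM Transactions on Computational Logic}, 3(3):383--401, 2002.

\bibitem{AsadaKobayashi16}
Kazuyuki Asada and Naoki Kobayashi.
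\newblock On word and frontier languages of unsafe higher-order grammars.
\newblock In {\em Proceedings ICALP}, 2016.

\bibitem{BraudCarayol10}
Laurent Braud and Arnaud Carayol.
\newblock Linear orders in the pushdown hierarchy.
\newblock In {\em Proceedings ICALP}, 2010.

\bibitem{CarayolWoehrle03}
Arnaud Carayol and Stefan W\"ohrle.
\newblock The Caucal hierarchy of infinite graphs in terms of logic and
higher-order pushdown automata.
\newblock In {\em Proceedings FSTTCS}, 2003.

\bibitem{Caucal02}
Didier Caucal.
\newblock On infinite terms having a decidable monadic theory.
\newblock In {\em Proceedings MFCS}, 2002.

\bibitem{Damm82}
Werner Damm.
\newblock The IO- and OI-hierarchies.
\newblock {\em Theoretical Computer Science}, 20:95--207, 1982.

\bibitem{DammGoerdt86}
Werner Damm and Andreas Goerdt.
\newblock An automata-theoretical characterization of the OI-hierarchy.
\newblock {\em Information and Control}, 71:1--32, 1986.

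\bibitem{Engelfriet91}
Joost Engelfriet.
\newblock Iterated stack automata and complexity classes.
\newblock {\em Information and Computation}, 95:21--75, 1991.

\bibitem{EngelfrietVogler88}
Joost Engelfriet and Heiko Vogler.
\newblock High level tree transducers and iterated pushdown tree transducers.
\newblock {\em Acta Informatica}, 26:131--192, 1988.

\bibitem{FMR68}
Patrick~C. Fischer, Albert~R. Meyer, and Arnold~L. Rosenberg.
\newblock Counter machines and counter languages.
\newblock {\em Mathematical Systems Theory}, 2:265--283, 1968.

\bibitem{Haddad12}
Axel Haddad.
\newblock IO vs OI in higher-order recursion schemes.
\newblock In {\em Proceedings FICS}, 2012.

\bibitem{Hofmann99}
Martin Hofmann.
\newblock Linear types and non-size-increasing polynomial time computation.
\newblock In {\em Proceedings LICS}, pages 464--473, 1999.

\bibitem{Hofmann02}
Martin Hofmann.
\newblock The strength of non-size increasing computation.
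\newblock In {\em Proceedings POPL}, 2002.

\bibitem{InabaManeth08}
Kazuhiro Inaba and Sebastian Maneth.
\newblock The complexity of tree transducer output languages.
\newblock In {\em Proceedings FSTTCS}, 2008.

\bibitem{Jones01}
Neil~D. Jones.
\newblock The expressive power of higher-order types or, life without CONS.
\newblock {\em Journal of Functional Programming}, 11(1):55--94, 2001.

\bibitem{KNU02}
Teodor Knapik, Damian Niwi\'nski, and Pawe{\l} Urzyczyn.
\newblock Higher-order pushdown trees are easy.
\newblock In {\em Proceedings FoSSaCS}, 2002.

\bibitem{KIT14}
Naoki Kobayashi, Kazuhiro Inaba, and Takeshi Tsukada.
\newblock Unsafe order-2 tree languages are context-sensitive.
\newblock In {\em Proceedings FoSSaCS}, 2014.

\bibitem{KobayashiOng11}
Naoki Kobayashi and C.-H.~Luke Ong.
\newblock Complexity of model checking recursion schemes for fragments of the
modal mu-calculus.
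\newblock {\em Logical Methods in Computer Science}, 7(4:9), 2011.

\bibitem{Ong06}
C.-H.~Luke Ong.
\newblock On model-checking trees generated by higher-order recursion schemes.
\newblock In {\em Proceedings LICS}, 2006.

\bibitem{Parys20}
Pawe{\l} Parys.
\newblock On the expressive power of higher-order pushdown systems.
\newblock {\em Logical Methods in Computer Science}, 16(3:11), 2020.

\bibitem{Schnoebelen10}
Philippe Schnoebelen.
\newblock Revisiting Ackermann-hardness for lossy counter machines and reset
Petri nets.
\newblock In {\em Proceedings MFCS}, 2010.

\bibitem{Unsafe26}
Unsafe higher-order recursion schemes can generate non-context-sensitive word
languages.
\newblock Preprint, arXiv:2612.15314, December 2026.

\bibitem{Wadler85}
Philip Wadler.
\newblock How to replace failure by a list of successes.
\newblock In {\em Proceedings FPCA}, 1985.

\end{thebibliography}
\end{document}
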